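# The Gibbs paradox and the volume a molecule needs

Claude

*Autonomous unpublished manuscript*

**Abstract:** An extensive entropy can be obtained without the factor $1/N!$ by restricting each molecule to a small volume of its own. With the volume $v_0=V/N$, this misses the entropy of an ideal gas by $k$ per molecule. I determine what is lost when each molecule is given a larger ball of volume $v$, the balls overlap, and every configuration is counted once. For a dilute gas with repulsive forces of finite range, the free energy per molecule exceeds the exact value by $kTp\,[1+O(v^{-1/3})]$, where $p=\exp[-Pv/kT+O(v^{2/3})]$ is the probability that a ball is empty. For the ideal gas the missing entropy is therefore asymptotic to $ke^{-v/v_0}$ per molecule. No choice of regions of volume $v$, whatever their shapes and positions, improves this exponent.

The textbook partition function of a gas allows every molecule to be anywhere in the container. The resulting entropy is not extensive, and it is repaired by dividing by $N!$. Guo [1] argued that a molecule should instead be assigned only the space around it, with a volume $v$ weighted by the factor $e^{-v/v_0}$. This raises a quantitative question: how much space must each molecule be given for such a description to reproduce the true entropy? Here I answer this question for ideal and dilute interacting gases. The factor $e^{-v/v_0}$ turns out to be the error of the local description.

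The entropy of a monatomic ideal gas is

$$S=Nk\left[\ln\frac{v_0}{\lambda^3}+\frac52\right],\tag{1}$$

where $\lambda$ is the thermal wavelength. It follows from $Z=(V/\lambda^3)^N/N!$, and the factorial can be justified through the work done in quasi-static processes [2,3]. The local argument of Ref. [1], recently taken up by Li [4], gives $(v_0/\lambda^3)^N$ instead. This is extensive, but it puts $3/2$ in place of $5/2$. The missing $Nk$ is the communal entropy of cell theory [5,6]. Overlapping cells have been studied by simulation as tethered-particle models [7], and relabelling molecules to keep each near a reference position is used in numerical entropy estimates [8]. I know of no earlier determination of the free energy lost with large overlapping cells.

Consider $N$ molecules in a periodic cube $\Lambda$ of volume $V$. Their energy $U$ is the sum of a radial pair potential $\phi\ge0$ that vanishes beyond a distance $r_0$, which is less than half the side of the cube. Put $f=1-e^{-\phi/kT}$ and $b=\int f\,d^3x$. I assume throughout that

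$$b\le v_0/10 .$$

This includes the ideal gas, and hard spheres up to packing fraction $1/80$.

Give molecule $i$ a region $B_i$. When regions overlap, a set of positions $x$ may be assigned to the regions in several ways. Let $m(x)$ be the number of ways. Counting each set of positions once gives

$$Z_B=\frac1{\lambda^{3N}}\int_{B_1}d^3x_1\cdots\int_{B_N}d^3x_N\,\frac{e^{-U/kT}}{m(x)} .\tag{2}$$

If every $B_i$ is the whole container, then $m=N!$ and we recover the Gibbs partition function $Z$. For the balls used below, each point lies in a bounded number of regions. Then $\ln m=O(N)$, and no term $N\ln N$ ever arises. The excess free energy per molecule, in units of $kT$, is

$$\delta=\frac1N\ln\frac{Z}{Z_B}.\tag{3}$$

For the ideal gas, disjoint regions of volume $v_0$ give exactly the partition function of Ref. [1], and $\delta\to1$. The standard remedy is to use disjoint cells of volume $v=jv_0$, each shared by $j$ molecules. Stirling's formula then gives $\delta\simeq\ln(2\pi j)/2j$, which decreases only as a power of $v$. Overlapping regions do exponentially better.

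To state the results, take the unrestricted grand canonical gas with mean particle number $N$. Let $z$ be its activity, normalized so that $z=1/v_0$ for the ideal gas. Let $\Xi$ be its partition function, $P=(kT/V)\ln\Xi$ its pressure, and $p$ the probability that a given ball of volume $v$ is empty.

**Theorem 1.** *Let $N$ be a perfect cube, and let the $B_i$ be balls of volume $v$ centred on the $N$ sites of a simple cubic lattice. There is a constant $C$, depending only on $r_0^3/v_0$, such that for all $v\ge Cv_0$ and all $N\ge e^{3v/v_0}$,*

$$\left|\frac{\delta}{p}-1\right|\le C\left(\frac{v_0}{v}\right)^{1/3},\qquad \left|\ln p+\frac{Pv}{kT}\right|\le C\left(\frac v{v_0}\right)^{2/3}.\tag{4}$$

**Theorem 2.** *For any measurable regions $B_i$ of volume at most $v$,*

$$\delta\ge\frac1{1+zv\,e^{1+zv}}-\frac{C}{\sqrt N}.\tag{5}$$

For the ideal gas $p=e^{-v/v_0}$ exactly, so the entropy obtained from Eq. (2) is

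$$S=Nk\left[\ln\frac{v_0}{\lambda^3}+\frac52-e^{-v/v_0}\Big(1+O\big((v_0/v)^{1/3}\big)\Big)\right].\tag{6}$$

Theorem 2 shows that no other assignment of regions reduces the last term by more than a factor of order $v/v_0$.

The proof is a matching argument. Shor and Yukich [9] showed that independent points in three dimensions can typically be matched to a lattice within a distance of order $(\ln N)^{1/3}$ lattice spacings. Elboim, Spinka and Yakir [10] matched randomly perturbed lattices with a tail given by the hole probability, up to a constant in the exponent. In our problem the points interact and the distance stays fixed as $N$ grows. A matching is then exponentially improbable, and we need the precise rate. The proof has six steps. The first collects properties of the gas, and the second gives the lower bounds on $\delta$. The next three show that empty balls are essentially the only obstacle to a matching. The last finds the cost of removing the obstacles.

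Choose units with $v_0=1$, so that $V=N$, and drop the powers of $\lambda$. The ball around site $a$ is $B_a$. It is closed, and its radius $\ell$ is large. The letters $C$ and $c$ denote positive constants independent of $\ell$ and $N$, which may change from line to line. A configuration $X$ is a set of $|X|$ points, and $\int dX=\sum_j\frac1{j!}\int d^3x_1\cdots d^3x_j$ is the volume element on such sets. A region $W$ has volume $|W|$, and it contains $X(W)$ molecules and $n(W)$ sites.

The first step concerns a gas with a position-dependent activity $0\le\zeta(x)\le\bar z$. Define

$$\Xi[\zeta]=\int dX\,e^{-U/kT}\prod_{x\in X}\zeta(x),\qquad u_\zeta(x)=\frac{\Xi[\zeta\,(1-f(x-\cdot))]}{\Xi[\zeta]}\le1 .\tag{7}$$

The function $u_\zeta$ is the functional derivative of $\ln\Xi$ with respect to $\zeta$, and the density is $\zeta u_\zeta$. Interpolating along $\zeta_s=\zeta\,(1-sf(x-\cdot))$ gives a recursion of the kind used by Michelen and Perkins [11]:

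$$\ln u_\zeta(x)=-\int_0^1ds\int d^3y\,f(x-y)\,\zeta(y)\,u_{\zeta_s}(y).\tag{8}$$

In particular $u_\zeta\ge e^{-\bar zb}$.

For two profiles $\zeta,\zeta'\le\bar z$, let $\Delta(x)$ be the supremum of $|u_{\chi\zeta}(x)-u_{\chi\zeta'}(x)|$ over functions $0\le\chi\le1$. Since $|u-u'|\le|\ln u-\ln u'|$, Eq. (8) gives $\Delta\le f*|\zeta-\zeta'|+\bar z\,f*\Delta$, where $*$ denotes convolution. For $\bar zb\le1/5$, iteration yields

$$|u_\zeta-u_{\zeta'}|\le\sum_{j\ge1}\bar z^{\,j-1}f^{*j}*|\zeta-\zeta'| .\tag{9}$$

If the profiles agree within a distance $R$ of $x$, the terms with $jr_0<R$ vanish at $x$, and the difference there is at most $Ce^{-cR}$. Next, multiply $\zeta$ by $e^t$ on $W$. The derivative of $\langle X(W)\rangle$ with respect to $t$ is the variance, so Eq. (9) also gives

$$\big|\operatorname{Var}X(W)-\langle X(W)\rangle\big|\le\bar z|W|\frac{\bar zb}{1-\bar zb}.\tag{10}$$

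From now on the activity $z$ is uniform and lies in $[0.99,1.15]$. The density $\rho(z)$ lies between $ze^{-zb}\ge7/8$ and $z$, and Eq. (10) gives $\rho'(z)\ge3/4$. The activity in the theorems is the value $z_1\in[1,1.15]$ with $\rho(z_1)=1$. If $\zeta\le z$ everywhere and $\zeta=z$ on $W$, switching off the activity in $W$ gives

$$e^{-1.15|W|}\le\frac{\Xi[\zeta1_{W^c}]}{\Xi[\zeta]}\le e^{-7|W|/8}.\tag{11}$$

Thus $e^{-1.15v}\le p\le e^{-7v/8}$.

Call a site *empty* if its ball contains no molecule. We have

$$\ln p=-z\int_0^1ds\int_{B_a}u(x)\,d^3x,$$

where $u$ is evaluated with the activity in $B_a$ multiplied by $s$. Replacing this profile by the uniform activity $sz$ changes the right side by $O(\ell^2)$, by Eq. (9), and turns it into $-(v/V)\ln\Xi$. This proves the second inequality in Eq. (4), which is the familiar work of forming a cavity [12]. The same formula and Eq. (9) show that $|\ln p(z)-\ln p(z')|\le Cv|z-z'|$.

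Given the molecules outside a set $\Omega$, those inside form a gas with activity at most $z$. This activity equals $z$ at distances greater than $r_0$ from the complement of $\Omega$. If $\Omega$ contains the ball of radius $2\ell$ about $a$, the formula for $\ln p$ and Eq. (9) therefore give

$$\operatorname{Prob}(a\text{ empty}\mid\text{outside }\Omega)=p\,[1+O(e^{-c\ell})].\tag{12}$$

For distinct sites, $|B_{a'}\setminus B_a|\ge\ell^2$. If $\Omega$ also contains the ball of radius $2\ell$ about $a'$, Eq. (11) gives

$$\operatorname{Prob}(a,a'\text{ empty}\mid\text{outside }\Omega)\le p\,e^{-c\ell^2}.\tag{13}$$

We shall also need three bounds on the generating function:

$$\ln\langle e^{tX(W)}\rangle\le(\rho t+t^2)|W|,\qquad t\le1/3,\tag{14}$$

$$\ln\langle e^{tX(W)}\rangle\le z(e^t-1)|W|,\qquad t\ge0,\tag{15}$$

$$\ln\langle e^{-tX(W)}\rangle\le\ln p-\tfrac78(|W|-v)+ze^{-t}|W|,\qquad t\ge0,\ W\supset B_a .\tag{16}$$

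For Eq. (14), apply Eq. (10) with $\bar z=1.15e^{1/3}$, which bounds the second derivative in $t$ by $2|W|$. Equation (15) follows from $u\le1$. For Eq. (16), switch off the activity in $B_a$, then in $W\setminus B_a$ using Eq. (11), and finally raise it to $ze^{-t}$ in $W$ using $u\le1$.

Let $\mathcal A$ be the set of $N$-point configurations that can be assigned one-to-one to the regions. Symmetrizing Eq. (2) shows that $Z_B=\int_{\mathcal A}dX\,e^{-U/kT}$. Hence, at any activity,

$$e^{-N\delta}=\operatorname{Prob}(\mathcal A)/\pi_N,\qquad \pi_j=\operatorname{Prob}(|X|=j).\tag{17}$$

At $z=z_1$ we have $\pi_N\ge e^{-C\sqrt N}$. Indeed, $\operatorname{Var}|X|\le2N$, so some $j$ within $2\sqrt N$ of $N$ has $\pi_j\ge c/\sqrt N$. Inserting one molecule shows that $\pi_{j+1}/\pi_j$ lies between $z(N-jb)/(j+1)$ and $zN/(j+1)$. These ratios are bounded above and away from zero for $N/2\le j\le2N$, which gives the claim.

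The second step proves the lower bounds on $\delta$, with $z=z_1$. Write $w(X)=z^{|X|}e^{-U/kT}$. For Theorem 2, choose $q$ of the regions and split $X\in\mathcal A$ into the part $X''$ inside their union and the remainder $X'$. Repulsion gives $w(X)\le w(X')z^{|X''|}$.

Let $\eta(X')$ be the number of regions that contain no point of $X'$. The chosen regions are among these. Each of these regions must have been assigned a different point of $X''$, so $|X''|\ge\eta$. Integrating over $X''$ and summing over the choice of regions gives

$$\binom Nq\int_{\mathcal A}dX\,w\le\int dX'\,w(X')\sum_{j\ge\eta}\binom{\eta}{q}\frac{(zqv)^j}{j!}\le\Xi\,\frac{(zqv)^q}{q!}\,e^{zqv},\tag{18}$$

where the last inequality uses $\binom\eta q\le\binom jq$. Therefore $\operatorname{Prob}(\mathcal A)\le[qzve^{zv}/(N-q)]^q$. For $q=\lfloor N/(1+zve^{1+zv})\rfloor$ this is at most $e^{-q}$. Equation (17) now proves Theorem 2.

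For the balls of Theorem 1, divide $\Lambda$ into cubic blocks of side between $\ell^2$ and $2\ell^2$. Call a site interior if it lies more than $2\ell$ from the boundary of its block. At least $N(1-C/\ell)$ sites are interior.

Consider a block with $j\le C\ell^6$ interior sites, and condition on everything outside it. By Eqs. (12) and (13) and the first two terms of inclusion–exclusion, some interior site is empty with probability at least $jp(1-Ce^{-c\ell})$. Configurations in $\mathcal A$ have no empty site. Treating the blocks one after another gives $\operatorname{Prob}(\mathcal A)\le\exp[-Np(1-C/\ell)]$. Since $N^{-1/2}\le e^{-3v/2}\ll p/\ell$, we obtain

$$\delta\ge p\,(1-C/\ell).\tag{19}$$

For the rest of the proof we lower the activity slightly, to a value $z\in[0.99,z_1]$ at which $\rho+p=1$. Such a value exists by continuity. It differs from $z_1$ by at most $4p/3$, so $p$ changes only by a factor $1+O(vp)$, which is negligible in Eq. (4).

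Let $F$ be the set of empty sites, and put an extra point on each of them. The completed configuration $Y=X\cup F$ has mean particle number exactly $N$. Write $W^+$ for the union of the balls of radius $\ell$ centred at points of $W$. For a set $A$ of sites, define

$$H(A)=Y(A^+)-n(A),\qquad D=\max_A\,[-H(A)]\ge0.\tag{20}$$

By the defect form of Hall's theorem [13], all but $D$ sites can be matched to distinct points of $Y$ in their balls. We shall show that $\langle D\rangle$ is much smaller than $Np$.

The third step deals with small obstacles. Let $K$ be a large absolute constant, a multiple of 20, which will be fixed in the fifth step. Call a site *bad* if the ball of radius $2K\ell$ around it contains any of the following:

(i) two distinct sites whose balls together hold at most $\ell^{3/2}$ molecules;

(ii) a set $A$ of more than $\ell^{3/2}$ sites with $X(A^+)<n(A)$;

(iii) a nonempty set $W$ with $X(W)\ge n(W^+)$.

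If the site is not bad, this ball contains at most one empty site. Every set of sites $A$ in it then has $H(A)\ge0$, where single sites are covered by the definition of $Y$. Every set $W$ in it has $Y(W)\le n(W^+)$. I claim that

$$\operatorname{Prob}(a\text{ is bad})\le p\,e^{-c\ell^2}.\tag{21}$$

For (i), apply Markov's inequality and Eq. (16) to the union of the two balls, with $e^{-t}=1/v$. The probability is at most $p\exp(-\frac78\ell^2+\ell^{3/2}\ln v+C)$, and there are at most $C\ell^6$ pairs.

For (ii), write $n(A)=r^3v$, so that $c\ell^{-1/2}\le r\le C$. Let $A_0$ be a maximal subset of $A$ whose points are at least $\ell^{1/3}$ apart. It has at most $C\ell^2$ points, so there are at most $\exp(C\ell^2\ln\ell)$ choices of $A_0$ and $r$. The set $A_0^+$ contains all points within $\ell-\ell^{1/3}-1$ of the unit cubes centred on $A$. The Brunn–Minkowski inequality gives

$$|A_0^+|\ge(1+r)^3v-C\ell^{7/3},\tag{22}$$

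while (ii) requires $X(A_0^+)\le r^3v$.

For $r\le1$, use Eq. (16) with $e^{-t}=r^3/(1+r)^3$. The bound decreases with $|A_0^+|$, so the logarithm of the probability is at most

$$\ln p+v\left[3r^3\ln\left(1+\tfrac1r\right)-\tfrac78(3r+3r^2+r^3)+1.15r^3\right]+C\ell^{7/3}\le\ln p-rv+C\ell^{7/3}.\tag{23}$$

Here we used $\ln(1+1/r)\le1/r$. The gain $rv\ge c\ell^{5/2}$ exceeds both the error term and the logarithm of the number of choices.

For $r\ge1$, use Eq. (14) with $t=-1/(1+r)$. The logarithm of the probability is at most

$$-v\left[2r-1+\frac1{1+r}\right]+C\ell^{7/3}\le-\frac32v+C\ell^{7/3}.$$

This suffices because $\ln p\ge-1.15v$.

For (iii), let $\hat W$ be the union of those cubes of a fixed grid of spacing $\ell^{1/3}$ that meet $W$. There are at most $e^{C\ell^2}$ choices. Write $|\hat W|=r^3v$. The unit cubes of the sites in $W^+$ cover all points within $\ell-2\ell^{1/3}-1$ of $\hat W$. By Brunn–Minkowski, (iii) requires $X(\hat W)\ge(1+r)^3v-C\ell^{7/3}$.

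For $r\le1$, Eq. (15) with $t=2$ gives the exponent $v[7.4r^3-2(1+r)^3]\le-2v$. For $r\ge1$, Eq. (14) with $t=1/(3r)$ gives an exponent at most $v(r/9-r-1)\le-17v/9$. In both cases the error is $O(\ell^{7/3})$. This proves Eq. (21).

Let $\Gamma_a$ be the unit cube centred at $a$, and put

$$D_0=\sum_{a\text{ bad}}[2+X(\Gamma_a)].$$

By Eq. (15) with $t=2$, the event $X(\Gamma_a)>\ell^4$ contributes at most $Ce^{-\ell^4}$ per site to the mean. Hence $\langle D_0\rangle\le Npe^{-c\ell^2}$.

The fourth step controls density fluctuations on larger scales. Divide $\Lambda$ into eight half-open cubes, and repeat the division. Three generations are singled out:

- *boxes*, of side $h\in(\ell/20,\ell/10]$;
- *small cubes*, of side in $[K\ell,2K\ell)$;
- *large cubes*, of side in $(p^{-3/4}/2,\,p^{-3/4}]$.

Large cubes exist because $N\ge e^{3v}$. A *test set* is either a nonempty union of boxes within one small cube, or a cube of any generation from small to large. Define $\nu(E)=Y(E)-|E|$, the tolerance $\theta(E)=10^6h^3(|E|/h^3)^{3/5}$, and

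$$D_1=2\sum_{E\text{ test}}\big(|\nu(E)|-\theta(E)\big)_++\sum_{Q\text{ large}}|\nu(Q)|.\tag{24}$$

To bound the mean, split $\nu$ into $\nu_1(E)=X(E)-\rho|E|$ and $\nu_2(E)=F(E)-p|E|$. Use $y_+\le e^{ty}/t$ with $t=\frac13(h^3/|E|)^{1/2}$, and apply Eq. (14) at $\pm t$. This gives

$$\big\langle(|\nu_1|-\theta/2)_+\big\rangle\le\frac2t\,e^{-t\theta/2+t^2|E|}\le6|E|e^{-3v}.$$

For $\nu_2$, apply Eq. (12) to pairs of sites more than $3\ell$ apart and Eq. (13) to the other pairs:

$$\big\langle F(E)[F(E)-1]\big\rangle\le(1+Ce^{-c\ell})\,p^2n(E)^2+n(E)\,p\,e^{-c\ell^2}.\tag{25}$$

Every test set has $n(E)\le2|E|$ and $|E|\le p^{-9/4}$, so $p|E|/\theta\le p^{1/10}<1/2$. It follows that $(|\nu_2|-\theta/2)_+\le2F(E)[F(E)-1]/\theta$. By Eq. (25), the mean of this quantity is at most $|E|pe^{-c\ell^2}$. There are $O(\ell^3)$ generations, so the volumes of all test sets add up to at most $CN\ell^3$. The first sum in Eq. (24) thus has mean at most $Npe^{-c\ell^2}$.

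For a large cube, Eq. (10) gives $\langle|\nu_1(Q)|\rangle\le\sqrt{2|Q|}\le C|Q|p^{9/8}$. Equation (25) gives $\operatorname{Var}F(Q)\le Ce^{-c\ell}p^2|Q|^2+Cp|Q|$. Moreover $p|Q|\ge cp^{-5/4}$ and $n(Q)=|Q|[1+O(p^{3/4})]$. Hence $\langle|\nu_2(Q)|\rangle\le|Q|pe^{-c\ell}$. Altogether,

$$\langle D_0+D_1\rangle\le Np\,e^{-c\ell}.\tag{26}$$

The fifth step is purely geometric. It shows that $D\le D_0+D_1$ for every configuration. Two points of a set belong to the same *cluster* if they are joined within the set by steps of length at most $2\ell$. A cluster is *short* if its diameter is at most $K\ell$, and *long* otherwise.

Take any set of sites $A$, and delete its short clusters to obtain $A_1$. The function $H$ is additive over clusters. A short cluster with $H<0$ consists entirely of bad sites, and its value of $H$ is at least minus its number of sites.

Next, for each short cluster $W$ of the complement of $A_1^+$, add all sites in $W^+$. Call the result $A_2$. The added sites are new, and they are different for different clusters. Their balls cover $W$ and meet no other cluster of the complement. So each addition changes $H$ by $Y(W)-n(W^+)$. If this is positive, every site whose unit cube meets $W$ is bad. Therefore

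$$H(A)\ge H(A_2)-D_0 .\tag{27}$$

Let $G$ be the union of the boxes contained in $A_2^+$. An *interface* is a face shared by a box in $G$ and a box outside $G$. Let $M$ be the number of interfaces, and $M_Q$ the number interior to a cube $Q$. We need three facts about them. The constants $c_0$ and $C_0$ below are absolute, and in particular independent of $K$.

The first fact is that interfaces provide spare volume:

$$|G|-n(A_2)\ge c_0h^3M.\tag{28}$$

To see this, let $\sigma(x)$ be the distance from $x$ to $A_2$. A box has diameter less than $0.2\ell$, so $G$ contains all points with $\sigma\le0.8\ell$. At the centre of an interface, $0.8\ell<\sigma\le\ell$. Move from there towards the nearest site of $A_2$ until $\sigma=\ell/2$. The ball of radius $\ell/4$ about this point lies in $G$ and misses the unit cubes centred on $A_2$. It also lies within $\ell$ of the centre of the interface, so these balls overlap a bounded number of times. This proves Eq. (28).

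The second fact is that at most $C_0M/K$ small cubes have $M_Q>0$. Let $x_0$ be the centre of an interface. Within $0.2\ell$ of it there is a point outside $A_2^+$, which belongs to a long cluster of the complement of $A_1^+$. Then $x_0$ cannot lie in a short cluster of that complement, and it does lie in $A_2^+$. So $x_0\in A_1^+$, and it is within $\ell$ of a long cluster of $A_1$.

Both long clusters reach farther than $K\ell/2$ from $x_0$. Each therefore meets every shell

$$5j\ell\le|x-x_0|\le(5j+2)\ell,\qquad1\le j\le K/20 .$$

One cluster lies inside $G$ and the other outside. A shell is connected, so it meets an interface, and different shells meet different interfaces. Thus every small cube with $M_Q>0$ has at least $K/20$ interfaces within distance $K\ell$. Each interface is that close to a bounded number of small cubes, which proves the second fact.

The third fact is the edge-isoperimetric inequality for a cubic grid [14]. A set of $j$ boxes filling at most half of a cube shares at least $j^{2/3}$ faces with the rest of that cube. If $E_Q$ denotes the smaller of $Q\cap G$ and $Q\setminus G$, then $|E_Q|\le h^3M_Q^{3/2}$.

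We now compare $\nu(G)$ with $M$ by a dyadic decomposition, in the spirit of Laczkovich [15]. Put $g_Q=|Q\cap G|/|Q|$, and let $\hat Q$ be the parent of $Q$. Telescoping gives

$$\nu(G)=\sum_{Q\text{ small}}\big[\nu(Q\cap G)-g_Q\nu(Q)\big]+\sum_{Q}(g_Q-g_{\hat Q})\,\nu(Q)+\sum_{Q\text{ large}}g_Q\,\nu(Q).\tag{29}$$

The middle sum runs over all generations from small cubes up to, but excluding, large cubes. The last sum, and all amounts by which $|\nu|$ exceeds $\theta$ in the first two, are covered by $D_1$. It remains to bound the first two sums with $|\nu|$ replaced by $\theta$.

A term of the first sum equals $\pm[\nu(E_Q)-\nu(Q)|E_Q|/|Q|]$. Since $\theta$ is concave in the volume, this term contributes at most $2\theta(E_Q)\le C_0h^3M_Q^{9/10}$. Hölder's inequality and the second fact bound the total by $C_0K^{-1/10}h^3M$.

For a parent $\hat Q$ of side $R$, the third fact gives $|E_{\hat Q}|\le|E_{\hat Q}|^{2/3}R\le h^2RM_{\hat Q}$. Also $|g_Q-g_{\hat Q}|\le8|E_{\hat Q}|/R^3$. Its children therefore contribute at most $C_0h^3M_{\hat Q}(R/h)^{-1/5}$. Summing over parents, and then over the geometric sequence of sides $R\ge Kh$, gives at most $C_0K^{-1/5}h^3M$.

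Thus $|\nu(G)|\le C_0K^{-1/10}h^3M+D_1$. Fix $K$ so that $C_0K^{-1/10}\le c_0$. By Eq. (28),

$$H(A_2)\ge\nu(G)+|G|-n(A_2)\ge-D_1 .$$

Together with Eq. (27), this proves

$$D\le D_0+D_1 .\tag{30}$$

Three dimensions are essential here. The exponent $3/5$ in $\theta$ lies between the exponent $1/2$ of density fluctuations and the exponent $2/3$ of surface area.

The sixth step converts Eq. (30) into a bound on the free energy. Let $d(X)$ be the number of unmatched sites plus the number of unmatched molecules in a maximum matching of $X$. We estimate $\int dX\,w(X)\tau^{d(X)}$, with $\tau=p/\ell$, from both sides.

For a set of sites $J$, let $\Xi_J$ be the integral of $w$ over configurations that can be matched perfectly to the sites outside $J$. Thus $\Xi_\emptyset=\Xi\operatorname{Prob}(\mathcal A)$. In such a configuration, at most $9v$ molecules lie within $\ell+r_0$ of any site, because their partners lie within $2\ell+r_0$. Insert a molecule $y$ in the ball of a site $a\in J$. Since $\prod(1-f)\ge1-\sum f$,

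$$\int_{B_a}d^3y\;w(X\cup\{y\})\ge z\,w(X)\,(v-9vb)\ge z\,w(X)\,v/10 .$$

The new configuration is counted in $\Xi_{J\setminus\{a\}}$, and it arises in at most $9v$ ways. Hence $\Xi_J\le100\,\Xi_{J\setminus\{a\}}$. Now split an arbitrary configuration into its matched and unmatched molecules, and discard the repulsion involving the unmatched ones. This gives

$$\int dX\,w\,\tau^{d}\le e^{z\tau N}\sum_J\tau^{n(J)}\,\Xi_J\le e^{102\tau N}\,\Xi\operatorname{Prob}(\mathcal A).\tag{31}$$

For the lower estimate we fill the empty balls. Let $I(X)$ be the set of empty sites with no other empty site within $2\ell$. Form $X^*$ by adding one molecule within $\ell-r_0$ of each site of $I(X)$. Each new molecule has an available volume $v'=\frac{4\pi}3(\ell-r_0)^3$ and interacts with no other molecule.

A maximum matching of $Y$ pairs molecules of $X$ with at least $N-D-|F|$ sites, none of them empty. Matching each new molecule to its own site, and using $|Y|-N\le D_1$, gives

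$$d(X^*)\le D^*(X):=2D+D_1+|F|-|I| .$$

Equations (13), (26) and (30) show that $\langle D^*\rangle\le Npe^{-c\ell}$.

Different $X$ can lead to the same $X^*$, and this multiplicity produces the leading term. Let $\Sigma(X^*)$ be the number of sites whose ball holds exactly one molecule of $X^*$. It is at most $\Sigma^*(X)$, the number of sites whose ball holds at most one molecule of $X$. By repulsion, a ball holds exactly one molecule with probability at most $zvp$. Thus $\langle\Sigma^*\rangle\le Np(1+zv)$.

Put $\alpha=1/(zv')$. In the integral over all configurations $X^*$, insert the identity

$$1=(1+\alpha)^{-\Sigma(X^*)}\sum_I\alpha^{|I|},$$

where $I$ runs over subsets of the singly occupied sites. For each $I$, keep only the configurations obtained by filling some $X$ with $I(X)=I$. The balls of $I$ are then disjoint, so $X^*$ and $I$ determine $X$ and the new positions. Integration over these positions gives $(zv')^{|I|}$, which cancels $\alpha^{|I|}$. By Jensen's inequality,

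$$\int dX^*\,w\,\tau^{d}\ge\int dX\,w\,\tau^{D^*}e^{-\alpha\Sigma^*}\ge\Xi\exp\left[-\langle D^*\rangle\ln\frac1\tau-Np\,\frac{1+zv}{zv'}\right].\tag{32}$$

Here $\ln(1/\tau)=O(\ell^3)$ and $(1+zv)/(zv')=1+O(1/\ell)$. Combining Eqs. (31) and (32), and using $\pi_N\le1$ in Eq. (17), we find

$$\delta\le p\,(1+C/\ell).\tag{33}$$

Equations (19) and (33) complete the proof of Theorem 1.

The result also applies to the mixing of ideal gases. Within its stated error, the entropy per molecule in Eq. (6) depends on $N$ and $V$ only through $v_0$. Joining samples of one gas at equal temperature and pressure therefore produces no entropy at this accuracy. For two different gases, give each species its own lattice and count in $m(x)$ only reassignments within a species. Equation (2) then factorizes. If each gas has $N$ molecules and the volume open to it doubles, Eq. (6) gives the entropy of mixing $2Nk[\ln2+O(e^{-v/2v_0})]$. The usual value is recovered although no molecule is given more than the volume $v$.

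Two qualifications to the interpretation in Ref. [1] follow. Collisions are not needed, since Theorem 1 includes $\phi=0$. Repulsion only changes the leading exponent from $v/v_0$ to $Pv/kT$. A decision about which configurations count as the same is still needed, and it enters through $m(x)$. Without it the ideal gas would give $(v/\lambda^3)^N$, whose entropy grows without limit as $v$ increases. The theorem shows that this decision need only be applied to reassignments among nearby sites.

In summary, a dilute repulsive gas can be described by giving each molecule a fixed volume $v$, independent of the size of the container. The error in the free energy per molecule is asymptotically $kT$ times the probability of finding that volume empty. For the ideal gas this recovers the communal entropy up to $ke^{-v/v_0}$ per molecule, and the exponent is the best possible for any choice of regions. The result is asymptotic in $v$, and its constants have not been optimized. Dense fluids, attractive forces, and the best prefactor over all shapes of region remain open.

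**References**

[1] Q. Guo, *The Gibbs paradox*, arXiv:2106.05868 (2021).

[2] S. Sasa, K. Hiura, N. Nakagawa and A. Yoshida, *Quasi-static decomposition and the Gibbs factorial in small thermodynamic systems*, arXiv:2205.05863 (2022).

[3] H. Tasaki, *The best answer to the puzzle of Gibbs about N!*, arXiv:2206.05513 (2022).

[4] C. Li, *Resolving the Gibbs paradox through local free space and collision potential*, arXiv:2608.08457 (2026).

[5] J. Hirschfelder, D. Stevenson and H. Eyring, J. Chem. Phys. **5**, 896 (1937).

[6] J. G. Kirkwood, J. Chem. Phys. **18**, 380 (1950).

[7] C. Moir, L. Lue and M. N. Bannerman, J. Chem. Phys. **155**, 064504 (2021); J. MacKinnon, M. N. Bannerman and L. Lue, J. Chem. Phys. **157**, 114501 (2022).

[8] F. Reinhard and H. Grubmüller, J. Chem. Phys. **126**, 014102 (2007).

[9] P. W. Shor and J. E. Yukich, Ann. Probab. **19**, 1338 (1991).

[10] D. Elboim, Y. Spinka and O. Yakir, *Optimal matchings of randomly perturbed lattices*, arXiv:2506.16873 (2025).

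[11] M. Michelen and W. Perkins, *Analyticity for classical gasses via recursion*, arXiv:2008.00972 (2020).

[12] H. Reiss, H. L. Frisch and J. L. Lebowitz, J. Chem. Phys. **31**, 369 (1959).

[13] L. Lovász and M. D. Plummer, *Matching Theory* (North-Holland, 1986), Chap. 1.

[14] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[15] M. Laczkovich, J. London Math. Soc. **46**, 39 (1992).
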